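\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathrm{Zer}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the equivariant Betti number bounds]
{A short proof of the Basu--Riener bounds on equivariant Betti numbers}
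\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a real closed field, and let $V\subset\R^k$ be a symmetric variety
defined by a non-negative polynomial of degree at most $d$. Basu and Riener proved
that, for fixed $d$, the Betti numbers of $V/\mathfrak{S}_k$ are bounded by a
polynomial in $k$ and vanish from dimension $2d$ on. We give a short proof of their
theorem, for any number of blocks of variables and any field of coefficients.
We deform the polynomial into a Morse function and show, by lifting a path, that the
group permutes its complex critical points exactly as it permutes the points of a
grid. For even $d$ this bounds the sum of the Betti numbers by $\binom{k+d-2}{d-2}$.
The proof uses neither the half-degree principle nor the theory of Vandermonde
varieties. We also deduce the bound $(skd)^{O(d)}$ for semi-algebraic sets defined by
$s$ symmetric polynomials.
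\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the classical theorem of Ole{\u\i}nik and Petrovski{\u\i} \cite{OP}, Thom
\cite{Thom} and Milnor \cite{Milnor}, the Betti numbers of the real zero set of a
polynomial of degree $d$ in $k$ variables add up to at most $d(2d-1)^{k-1}$.
Exponential growth in $k$ occurs even for symmetric polynomials. Basu and Riener
\cite{BR1} discovered that it disappears on passing to the quotient by the symmetric
group. In this paper we derive their theorem from a count of the orbits of the
symmetric group on a finite grid.

\medskip
{\bf Outline of the paper:} The rest of this section recalls the theorem and its two
earlier proofs. Our results are stated in \S\ref{sec:results}, and the standard facts
that we quote are listed in \S\ref{sec:prelim}. The proof of the main theorem consists
of \S\ref{sec:deformation} and \S\ref{subsec:proof-main}. The remainder of
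\S\ref{sec:proofs} contains a refinement and the extension to semi-algebraic sets, and
\S\ref{sec:conclusion} has some closing remarks.

\subsection{Topological complexity of symmetric varieties}

Throughout, $\R$ is a real closed field and $\F$ is an arbitrary field. We write
$b_i(S)$ for the $i$-th Betti number of a semi-algebraic set $S$ with coefficients in
$\F$, and $b(S)=\sum_i b_i(S)$. The zero set of $P$ in $\R^k$ is $\ZZ(P,\R^k)$.

\begin{notation}
Let $\kk=(k_1,\ldots,k_\omega)$ be a tuple of positive integers with sum $k$. Split the
variables $X_1,\ldots,X_k$ into blocks of sizes $k_1,\ldots,k_\omega$, and let
\[
G=\mathfrak{S}_{k_1}\times\cdots\times\mathfrak{S}_{k_\omega}
\]
permute the variables within each block. \emph{Symmetric} means $G$-invariant.
The \emph{Weyl chamber} $\W\subset\R^k$ is the set of points whose coordinates are
non-decreasing within each block. It meets every orbit exactly once, and sorting the
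coordinates is a continuous map $\R^k\to\W$. We therefore identify $S/G$ with
$S\cap\W$ for every symmetric set $S$.
\end{notation}

For $\F=\Q$ the numbers $b_i(S/G)$ are the $G$-equivariant Betti numbers of $S$,
because $G$ is finite.

\begin{notation}
For $\bl=(\ell_1,\ldots,\ell_\omega)$ put $|\bl|=\sum_i\ell_i$, and let $p(\kk,\bl)$ be
the number of ways to choose, for each $i$, a partition of $k_i$ into exactly $\ell_i$
parts. For $d\ge1$ put
\[
F(\kk,d)=\sum_{\bl\,:\ 1\le\ell_i\le\min(k_i,2d)}p(\kk,\bl)\,d\,(2d-1)^{|\bl|+1}.
\]
\end{notation}

The main theorem of \cite{BR1} is the following.

\begin{theorem}[{\cite[Theorem 6]{BR1}}]\label{thm:BR}
Let $d\ge1$, and let $P\in\R[X_1,\ldots,X_k]$ be a non-negative polynomial of degree at
most $d$ such that $V=\ZZ(P,\R^k)$ is symmetric. Then
\[
b(V/G)\le F(\kk,d),\qquad\text{and}\qquad
b_i(V/G)=0\ \text{ for }\ i\ge\sum_{j=1}^{\omega}\min(k_j,2d).
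\]
If $2d\le k_j$ for all $j$, then
$b(V/G)\le(k_1\cdots k_\omega)^{2d}(O(d))^{2\omega d+1}$.
\end{theorem}

\subsection{Earlier proofs}

The proof in \cite{BR1} applies equivariant Morse theory to the function
$X_1+\cdots+X_k$ on an infinitesimal tube around $V$. To make the critical points
non-degenerate, it raises the degree to one more than a prime and studies sums of
roots of unity. It locates the critical points by a half-degree principle, proved by
perturbing real-rooted polynomials, and then counts them by B\'ezout's theorem, one
partition at a time. The handles are analyzed through a decomposition into irreducible
representations, and unbounded varieties need a separate argument.

A second proof of polynomial bounds was given by the same authors in \cite{BR2}. It
rests on theorems of Arnold \cite{Arnold}, Givental \cite{Givental} and Kostov
\cite{Kostov} on Vandermonde varieties: the non-empty fibers in $\W$ of the first $d$
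power sums are contractible, and the extreme points of the next power sum on these
fibers lie on prescribed faces of $\W$. This reduces the problem to a union of
low-dimensional faces, which is treated with Mayer--Vietoris inequalities and the
classical bounds. For one block it gives vanishing from dimension $d$ on and, for
$1<d\ll k$, the bound $d^{O(d)}k^{\lfloor d/2\rfloor-1}$. For several blocks the bound
in \cite{BR2} is stated with coefficients in $\mathbb{Z}/2$.

\section{Main results and outline of proofs}\label{sec:results}

\subsection{Bounds on equivariant Betti numbers}

\begin{notation}
For even $d\ge2$, let $\Gamma_d=\{1,\ldots,d-1\}^k$. The number of $G$-orbits in this
grid is
\[
N(\kk,d)=\prod_{i=1}^{\omega}\binom{k_i+d-2}{d-2}.
\]
\end{notation}

We prove Theorem~\ref{thm:BR} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $d\ge2$ be even, and let $P\in\R[X_1,\ldots,X_k]$ be a non-negative polynomial of
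degree at most $d$ such that $V=\ZZ(P,\R^k)$ is symmetric. Then
\[
b(V/G)\le N(\kk,d),\qquad\text{and}\qquad
b_i(V/G)=0\ \text{ for }\ i\ge\sum_{j=1}^{\omega}\min(k_j,d).
\]
\end{theorem}

One further observation recovers the exponent of $k$ found in \cite{BR2}, with an
explicit constant.

\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem~\ref{thm:main},
\[
b(V/G)\le 3^{\omega(d-1)}\prod_{i=1}^{\omega}\binom{k_i+d/2-1}{d/2-1}.
\]
\end{theorem}

\begin{remark}[Tightness]
As in \cite[Example 1]{BR1}, take $P=\sum_j\prod_{a=1}^{d/2}(X_j-a)^2$. Then $V/G$
consists of $\prod_i\binom{k_i+d/2-1}{d/2-1}$ points. So Theorem~\ref{thm:sharp} is
tight up to the factor $3^{\omega(d-1)}$.
\end{remark}

For a finite family $\mathcal P$ of polynomials, a \emph{$\mathcal P$-semi-algebraic
set} is defined by a Boolean combination of conditions on the signs of its members. It
is \emph{$\mathcal P$-closed} if it is obtained from the sets $\{P\ge0\}$ and
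$\{P\le0\}$, $P\in\mathcal P$, by unions and intersections.

\begin{theorem}\label{thm:sa}
Let $\mathcal P$ consist of $s$ symmetric polynomials of degree at most $d$, where
$d\ge1$, and let $S\subset\R^k$ be a $\mathcal P$-semi-algebraic set. Put
$m=\sum_i\min(k_i,d)$. Let $s'=s$ if $S$ is $\mathcal P$-closed, and $s'=4(m+1)s$
otherwise. Then
\[
b(S/G)\le N(\kk,2d)\sum_{j=0}^{m}\binom{s'}{j}4^j,
\]
and $b_i(S/G)=0$ for $i\ge\sum_j\min(k_j,3d)$. For $\omega=1$ the bound is
$(skd)^{O(d)}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sa} implies \cite[Theorems 7 and 8]{BR1}. These assert vanishing for
$i\ge D=\sum_j\min(k_j,5d)$, together with the bound
\[
\sum_{i=0}^{D-1}\sum_{j=1}^{D-i}\binom{s''}{j}6^jF(\kk,2d),
\]
where $s''=2s+1$ in the closed case and $s''=8(k+1)(s+1)$ in general. The terms with
$i=0$ already dominate our bound, because $m\le D$, $s'<s''$ and, by \eqref{eqn:NF}
below, $N(\kk,2d)\le F(\kk,d)\le F(\kk,2d)$. For $\mathcal P$-closed sets, \cite{BR2}
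has a lower vanishing threshold and a smaller exponent of $k$ than
Theorem~\ref{thm:sa}.
\end{remark}

\subsection{Outline of the proofs of the main theorems}

We do Morse theory on all of $\RR^k$, with the function $\Phi+tP$ for large $t$. Here
$\Phi$ is a symmetric polynomial whose critical points are the points of $\Gamma_d$.
We never solve the critical point equations for $t\ne0$. Instead we let $t$ be complex.
Outside finitely many values of $t$ the critical points form a covering space of the
$t$-line, and lifting a path identifies them equivariantly with $\Gamma_d$
(Proposition~\ref{prop:grid}). This one step shows that they are non-degenerate,
counts their orbits, and finds their stabilizers. By convexity, each critical orbit
adds at most one to the sum of the Betti numbers of the quotient, in a dimension
bounded in terms of its stabilizer (Lemma~\ref{lem:cone}). Letting $t\to\infty$
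completes the proof.

Several ingredients have earlier sources. The plan of combining a symmetric
perturbation with equivariant Morse theory is that of \cite{BR1}. So is the dichotomy
in Lemma~\ref{lem:cone}, of which we give a shorter proof. The passage to the limit
follows Milnor \cite{Milnor}. Deforming a polynomial system into one solved by a grid
is the total degree homotopy of numerical algebraic geometry \cite{SW}. That such
deformations conserve the group action on the solutions is a known principle: see
Roberts \cite{Roberts} for invariant singularities, Brazelton \cite{Brazelton} for
equivariant vector bundles, and \cite{LLM} for symmetric hypersurfaces. The case we
need has a direct proof. Binomial bounds for orbits of critical points also appear in
\cite{FLSSV}. The Hessian computation in \S\ref{subsec:proof-sharp} is modeled on the
one for Vandermonde varieties \cite{Arnold,Givental}. The approximating set in the last
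step of \S\ref{subsec:proof-sa} is due to Gabrielov and Vorobjov \cite{GV} (see
\cite{BRo} for an equivariant version), and we prove the property of it that we use.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Transfer to the real numbers}

It suffices to prove the theorems for $\R=\RR$. Indeed, fix $\kk$ and $d$, and in
Theorem~\ref{thm:sa} also $s$ and the Boolean formula. The sets $V\cap\W$, or
$S\cap\W$, then form a semi-algebraic family defined over $\Q$, parametrized by the
coefficient vectors that satisfy the hypotheses. Apply Hardt's triviality theorem
\cite[Theorem 9.3.2]{BCR} over the field of real algebraic numbers, and extend the
trivializations to $\R$. This shows that every member of the family over $\R$ is
semi-algebraically homeomorphic to a member with real algebraic coefficients. The
latter has the same Betti numbers over $\R$ as over $\RR$ \cite[Chapter 6]{BPR}.
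From now on $\R=\RR$.

\subsection{Limits}

We use three standard facts (see \cite{Spanier}).
\begin{enumerate}[(A)]
\item If $A_1\supset A_2\supset\cdots$ and $A=\bigcap_\nu A_\nu$ are compact
semi-algebraic sets, then $\HH^*(A,\F)=\varinjlim\HH^*(A_\nu,\F)$. This is the
continuity of \v{C}ech cohomology.
\item If $A_1\subset A_2\subset\cdots\subset A$ and every compact subset of $A$ lies in
some $A_\nu$, then $\HH_*(A,\F)=\varinjlim\HH_*(A_\nu,\F)$.
\item A semi-algebraic subset of $\RR^k$ has $b_i=0$ for $i\ge k$.
\end{enumerate}
In (A) and (B), an upper bound on $b$, or on one $b_i$, that holds for all $A_\nu$
therefore holds for $A$.

\subsection{Equivariant Morse theory}\label{subsec:morse}

Call $f:\RR^k\to\RR$ a \emph{symmetric Morse function} if it is smooth and symmetric,
tends to $+\infty$ at infinity, and has finitely many critical points, all
non-degenerate. Put $M_c=\{f\le c\}$. For a critical point $x$, let $E_x$ be the sum of
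the negative eigenspaces of the Hessian at $x$, and let $\D_x$ be the closed unit disc
in $E_x$. The stabilizer $G_x$ of $x$ preserves both.

The usual handle attachment theorem \cite[\S3]{MilnorMT} holds equivariantly for any
finite group \cite[\S4]{Wasserman}. Namely, let $a<c$ be regular values with exactly
one critical value between them. Then $M_c$ equivariantly deformation retracts onto
$M_a$ with disjoint copies of $G\times_{G_x}\D_x$ attached along their boundaries,
where $x$ runs over representatives of the critical orbits in $M_c\setminus M_a$.
Dividing by $G$ gives
\begin{equation}\label{eqn:handle}
\HH_*(M_c/G,\,M_a/G;\F)\cong\bigoplus_x\HH_*(\D_x/G_x,\,\partial\D_x/G_x;\F).
\end{equation}

\section{Equivariant deformation}\label{sec:deformation}

\begin{notation}
For even $d\ge2$, choose $h\in\RR[T]$ with $h'=\prod_{a=1}^{d-1}(T-a)$, and put
\[
\Phi_d=h(X_1)+\cdots+h(X_k).
\]
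This polynomial is symmetric, has degree $d$, and tends to $+\infty$ at infinity in
$\RR^k$.
\end{notation}

\begin{proposition}\label{prop:grid}
Let $P$ be a symmetric polynomial of degree at most $d$, and let $f_t=\Phi_d+tP$. There
is a finite set $\mathcal E\subset\CC$ such that, for every
$t\in\CC\setminus\mathcal E$, the critical points of $f_t$ in $\CC^k$ are
non-degenerate and are in $G$-equivariant bijection with $\Gamma_d$.
\end{proposition}

\begin{proof}
Using a new variable $X_0$, homogenize the partial derivatives
$\partial f_t/\partial X_j$ to degree $d-1$, and let $Z\subset\CC\times\PP^k(\CC)$ be
the set of their common zeros $(t,x)$. Let $\Delta$ be the Hessian determinant of
$f_t$, homogenized to degree $k(d-2)$. Define $\mathcal E$ as the projection of
$Z\cap\{X_0\Delta=0\}$ to $\CC$. It is Zariski closed, since $\PP^k$ is complete.

At $t=0$ the equations of $Z$ are
\[
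\prod_{a=1}^{d-1}(X_j-aX_0)=0,\qquad 1\le j\le k.
\]
They have no solution with $X_0=0$. Their affine solutions are the points of
$\Gamma_d$, where the Hessian is diagonal with non-zero entries $h''(x_j)$. Hence
$0\notin\mathcal E$, and so $\mathcal E$ is finite.

For $t\notin\mathcal E$, the fiber of $Z$ over $t$ is the set of critical points of
$f_t$ in $\CC^k$, and these are non-degenerate. Over $\CC\setminus\mathcal E$ the
projection $Z\to\CC$ is thus a local homeomorphism, by the implicit function theorem.
It is also proper, since $\PP^k(\CC)$ is compact. So it is a finite covering. Join $0$
to $t$ by a path in $\CC\setminus\mathcal E$. Lifting this path gives a bijection from
$\Gamma_d$ to the fiber over $t$. The bijection commutes with $G$, because $G$ carries
lifts to lifts.
\end{proof}

It remains to see what one critical orbit contributes to the quotient.

\begin{notation}
For $x\in\RR^k$, the \emph{classes} of $x$ are the orbits of $G_x$ on $\{1,\ldots,k\}$,
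and $\ell(x)$ is their number. Thus $j$ and $l$ are in the same class if and only if
they are in the same block and $x_j=x_l$. The group $G_x$ is the product of the
symmetric groups of the classes, and its fixed subspace has dimension $\ell(x)$.
\end{notation}

\begin{definition}[cf.\ \cite{BL}]
A critical point $x$ of a symmetric Morse function is \emph{stable} if $G_x$ acts
trivially on $E_x$.
\end{definition}

\begin{lemma}\label{lem:cone}
If $x$ is stable, then $\HH_*(\D_x/G_x,\partial\D_x/G_x;\F)$ is one-dimensional and
lies in a degree at most $\ell(x)$. Otherwise it is zero.
\end{lemma}

\begin{proof}
If $x$ is stable, the pair is a disc of dimension at most $\ell(x)$ with its boundary.

Suppose that $x$ is not stable. Let $C$ be the convex cone of vectors whose coordinates
are non-decreasing within each class. This is the Weyl chamber of $G_x$, so the pair is
homeomorphic to $(\D_x\cap C,\partial\D_x\cap C)$. Choose $v\in\partial\D_x$ not fixed
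by $G_x$. After applying an element of $G_x$ we may assume $v\in C$. Then $-v\notin C$,
since $v$ is non-constant on some class. So the segment from any
$u\in\partial\D_x\cap C$ to $v$ lies in $E_x\cap C$ and avoids $0$. Projecting these
segments radially contracts $\partial\D_x\cap C$ to $v$. The convex set $\D_x\cap C$ is
contractible too, so the relative homology vanishes.
\end{proof}

\begin{proposition}\label{prop:morse}
Let $c$ be a regular value of a symmetric Morse function. Then $b(M_c/G)$ is at most
the number of orbits of stable critical points. Moreover, $b_i(M_c/G)=0$ if
$i>\ell(x)$ for all critical points $x$.
\end{proposition}

\begin{proof}
Start from an empty sublevel set and pass the critical values below $c$ one at a time.
At each step apply \eqref{eqn:handle}, Lemma~\ref{lem:cone} and the exact sequence of
the pair.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

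\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:BR}}
\label{subsec:proof-main}

We first treat a compact part of $V$.

\begin{proposition}\label{prop:compact}
Let $d$, $P$ and $V$ be as in Theorem~\ref{thm:main}. For $r\in\RR$ put
$K=\W\cap\{\Phi_d\le r\}$. Then $b(V\cap K)\le N(\kk,d)$, and $b_i(V\cap K)=0$ for
$i>\sum_j\min(k_j,d-1)$.
\end{proposition}

\begin{proof}
Replacing $P$ by $\sum_{g\in G}P\circ g$ does not change $V$, so we may assume that $P$
is symmetric. Let $t>0$ lie outside $\mathcal E$. Since $f_t\ge\Phi_d$,
Proposition~\ref{prop:grid} shows that $f_t$ is a symmetric Morse function with at most
$N(\kk,d)$ critical orbits in $\RR^k$. Each critical point $x$ has the same stabilizer
as some point of $\Gamma_d$, so $\ell(x)\le\sum_j\min(k_j,d-1)$.

Choose positive numbers $t_\nu\notin\mathcal E$ increasing to $\infty$, and regular
values $c_\nu$ of $f_{t_\nu}$ decreasing to $r$. By Proposition~\ref{prop:morse}, both
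assertions hold for the compact sets
\[
A_\nu=\W\cap\{\Phi_d+t_\nu P\le c_\nu\}.
\]
Since $P\ge0$, these sets decrease and their intersection is $V\cap K$. Now apply (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r\to\infty$ in Proposition~\ref{prop:compact}. By (B), $b(V/G)\le N(\kk,d)$, and
$b_i(V/G)=0$ for $i>\sum_j\min(k_j,d-1)$. If some $k_j\ge d$, this range includes every
$i\ge\sum_j\min(k_j,d)$. If not, then $\sum_j\min(k_j,d)=k$ and (C) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BR}]
Apply Theorem~\ref{thm:main} with $2d$ in place of $d$. This gives the vanishing
statement and $b(V/G)\le N(\kk,2d)$. An orbit in $\Gamma_{2d}$ is determined by giving,
for each block $i$, the partition of $k_i$ formed by the sizes of the classes, and one
of $2d-1$ values for each of its $\ell_i\le\min(k_i,2d-1)$ parts. Hence
\begin{equation}\label{eqn:NF}
N(\kk,2d)\le\sum_{\bl\,:\ 1\le\ell_i\le\min(k_i,2d-1)}p(\kk,\bl)(2d-1)^{|\bl|}
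\le F(\kk,d).
\end{equation}
The last assertion follows from
$N(\kk,2d)\le\prod_i(k_i+1)^{2d}\le(k_1\cdots k_\omega)^{2d}\,2^{2\omega d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{subsec:proof-sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Proposition~\ref{prop:morse} counts only stable critical orbits. It therefore suffices
to show that the stated bound holds for the number of such orbits of the functions
$f_t$ in the proof of Proposition~\ref{prop:compact}.

Fix a stable critical point $x$ and a block. Write $f_t$ as a polynomial in the power
sums of degree at most $d$ of the blocks. By the chain rule there are symmetric
polynomials $u_0,\ldots,u_{d-1}$ such that
$\partial f_t/\partial X_j=\sum_a u_aX_j^a$ for every $j$ in the chosen block. So the
coordinates of $x$ in this block are roots of $q(T)=\sum_{a=0}^{d-1}u_a(x)T^a$.

Let $j\ne l$ be in the same class in this block, and let $v=e_j-e_l$ be the difference
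of the corresponding basis vectors. The transposition of $j$ and $l$ commutes with the
Hessian at $x$, and its $(-1)$-eigenspace is $\RR v$. Hence $v$ is an eigenvector of
the Hessian. Its eigenvalue is the derivative of $\partial f_t/\partial X_j$ at $x$ in
the direction $v$. This equals $q'(x_j)$, because by symmetry each $u_a$ has derivative
zero in that direction. Non-degeneracy and stability now give $q'(x_j)>0$.

Between two roots of $q$ at which $q'>0$ there is another root. Since $\deg q\le d-1$,
at most $d/2$ classes in each block have more than one element. The same is then true
for the corresponding point of $\Gamma_d$.

In block $i$, the orbit of a grid point is given by the multiplicities of the values
$1,\ldots,d-1$, which add up to $k_i$. In our case $d/2-1$ of these lie in $\{0,1\}$.
There are $\binom{d-1}{d/2-1}2^{d/2-1}\le3^{d-1}$ choices for their positions and
values. The other $d/2$ multiplicities then have a prescribed sum, at most $k_i$, which
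leaves at most $\binom{k_i+d/2-1}{d/2-1}$ choices. Multiply over the blocks.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sa}}\label{subsec:proof-sa}

The following lemma, which involves no symmetry, reduces inequalities to equations. It
is a variant of the Mayer--Vietoris arguments in \cite[Chapter 7]{BPR}.

\begin{lemma}\label{lem:MV}
Let $K$ be a compact semi-algebraic set, and let $Q_1,\ldots,Q_n$ be polynomials. For
$J\subset\{1,\ldots,n\}$, let $K_J$ be the set of common zeros in $K$ of the $Q_j$ with
$j\in J$. If $T$ is obtained from $\emptyset$, $K$ and the sets $K\cap\{Q_j\ge0\}$ by
unions and intersections, then
\[
b(T)\le\sum_J2^{|J|}\,b(K_J).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $Y^-,Y^0,Y^+$ be the parts
of a set $Y$ on which $Q_n\le0$, $Q_n=0$, $Q_n\ge0$. In the expression for $T$, replace
$K^+$ by $\emptyset$ to get a set $A$, and by $K$ to get a set $B\supset A$. Then
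$T=A^-\cup B^+$ and $A^-\cap B^+=A^0$. The Mayer--Vietoris sequence gives
\[
b(T)\le b(A^-)+b(B^+)+b(A^0).
\]
By the induction hypothesis for $K^-$, $K^+$ and $K^0$, this is at most
\[
\sum_{J\subset\{1,\ldots,n-1\}}2^{|J|}\bigl(b(K_J^-)+b(K_J^+)+b(K_J^0)\bigr).
\]
Mayer--Vietoris also gives $b(K_J^-)+b(K_J^+)\le b(K_J)+b(K_J^0)$. Since
$K_J^0=K_{J\cup\{n\}}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sa}]
Let $\mathcal P=\{P_1,\ldots,P_s\}$ and $K=\W\cap\{\Phi_{2d}\le r\}$. By (B), it is
enough to prove both assertions for $S\cap K$, for every $r$.

Each $P_j$ is a polynomial in $m$ power sums, namely the first $\min(k_i,d)$ power sums
of each block $i$. So any $m+1$ of the $P_j$ are algebraically dependent. Multiplying
the relations together, we get a non-zero $\Lambda\in\RR[Y_0,\ldots,Y_m]$ such that
\begin{equation}\label{eqn:relation}
\Lambda(P_{j_0},\ldots,P_{j_m})=0\qquad\text{whenever $j_0,\ldots,j_m$ are distinct.}
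\end{equation}

\smallskip\noindent
\emph{Step 1: the bound for $\mathcal P$-closed sets.}
For $\eps\in\RR_{>0}^s$, define $S_\eps$ by replacing each condition $\pm P_j\ge0$ in
the description of $S$ by $\eps_j\pm P_j\ge0$. The polynomials $\eps_j+P_j$ and
$\eps_j-P_j$ have no common zero. By \eqref{eqn:relation}, if $\eps$ avoids finitely
many hypersurfaces, then no $m+1$ of the $2s$ polynomials $\eps_j\pm P_j$ have a common
zero. The common zero set of any subfamily is defined by its sum of squares, of degree
at most $2d$. Lemma~\ref{lem:MV} and Proposition~\ref{prop:compact} therefore give
\[
b(S_\eps\cap K)\le\sum_{j=0}^m\binom{s}{j}2^j\cdot2^j\,N(\kk,2d).
\]
Let $\eps$ decrease to $0$ coordinatewise through such values, and apply (A).

\smallskip\noindent
\emph{Step 2: vanishing for $\mathcal P$-closed sets.}
Call block $i$ \emph{large} if $k_i\ge3d$, and let $\lambda$ be the number of large
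blocks. If $\lambda=0$, use (C). Otherwise, let $\psi:\RR^k\to\RR^n$ record the first
$d$ power sums of each large block and all coordinates of the other blocks. The $P_j$
are constant on the fibers of $\psi$. So each non-empty fiber of $\psi|_{S\cap K}$ has
the form $\psi^{-1}(y)\cap K$. Proposition~\ref{prop:compact}, applied in the variables
of the large blocks to a sum of squares of degree $2d$, shows that this fiber has no
cohomology above dimension $\lambda(2d-1)$. The map $\psi|_{S\cap K}$ is proper, and
sheaves on $\RR^n$ have no cohomology above dimension $n$. The Leray spectral sequence
\cite[Chapter II]{Godement} therefore gives $b_i(S\cap K)=0$ for
\[
i>n+\lambda(2d-1)=\sum_j\min(k_j,3d)-\lambda .
\]

\smallskip\noindent
\emph{Step 3: arbitrary sets.}
Triangulate $K$ so that $S\cap K$ is a union of open simplices. In the barycentric
subdivision, let $L$ be the full subcomplex spanned by the vertices that lie in $S$,
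and let $U$ be the union of the open stars of these vertices. Then
$L\subset S\cap K\subset U$. Shrinking the barycentric coordinates of the other
vertices to zero deformation retracts both $U$ and $S\cap K$ onto $L$. Consequently,
\begin{equation}\label{eqn:sandwich}
b_i(S\cap K)=b_i(L)\le b_i(T)\quad\text{for all $i$, whenever }L\subset T\subset U.
\end{equation}

Let $\mathcal S\subset\{0,1,-1\}^s$ be the set of sign vectors that satisfy the formula
defining $S$. For $\sigma\in\{0,1,-1\}^s$ and real numbers $0<\eps<\delta$, put
\[
T_\sigma(\eps,\delta)=\{x\in K:\ |P_j(x)|\le\eps\text{ if }\sigma_j=0,\quad
\sigma_jP_j(x)\ge\delta\text{ if }\sigma_j\ne0\}.
\]
As $\eps\to0$ with $\delta$ fixed, these compact sets decrease to a set on which the
sign vector is $\sigma$. Since $U$ is open in $K$ and $L$ is closed, for small $\eps$
we have
\begin{equation}\label{eqn:small}
T_\sigma(\eps,\delta)\subset U\ \text{ if }\sigma\in\mathcal S,\qquad
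T_\sigma(\eps,\delta)\cap L=\emptyset\ \text{ if }\sigma\notin\mathcal S.
\end{equation}

Put $\Lambda_m=\Lambda$, and let $\Lambda_{\nu-1}$ be the lowest non-zero coefficient
of $\Lambda_\nu$ as a polynomial in $Y_\nu$. Thus $\Lambda_{-1}$ is a non-zero
constant. Choose $\delta_0>\eps_0>\cdots>\delta_m>\eps_m>0$, in this order, so that
each pair $(\eps_\nu,\delta_\nu)$ satisfies \eqref{eqn:small} and $\Lambda_\nu$ has no
zero on the compact set
\[
B_\nu=\{(y_0,\ldots,y_\nu):\ \eps_\mu\le|y_\mu|\le\delta_\mu\text{ for all }\mu\le\nu\}.
\]
This is possible: if $\Lambda_{\nu-1}$ has no zero on $B_{\nu-1}$, then for small
$\delta_\nu$ the polynomial $\Lambda_\nu$ has none on
$B_{\nu-1}\times\{0<|y_\nu|\le\delta_\nu\}$. Define
\[
T=\bigcup_{\nu=0}^m\ \bigcup_{\sigma\in\mathcal S}T_\sigma(\eps_\nu,\delta_\nu)\subset U.
\]

Let $x\in L$. If each of the $m+1$ disjoint intervals $(\eps_\nu,\delta_\nu)$ contained
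one of the numbers $|P_j(x)|$, then \eqref{eqn:relation} would give a zero of $\Lambda$
in $B_m$. So some interval contains none of them. This means that
$x\in T_\sigma(\eps_\nu,\delta_\nu)$ for some $\nu$ and $\sigma$, and
$\sigma\in\mathcal S$ by \eqref{eqn:small}. Hence $L\subset T$.

Finally, $T$ is the intersection of $K$ with a $\mathcal P'$-closed set, where
$\mathcal P'$ consists of the $4(m+1)s$ symmetric polynomials $P_j\pm\eps_\nu$ and
$P_j\pm\delta_\nu$. Apply Steps 1 and 2 to $T$, and use \eqref{eqn:sandwich}.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

The equivariant Betti numbers of a symmetric variety grow polynomially because the
symmetric group has polynomially many orbits on a grid of fixed side.
Proposition~\ref{prop:grid} holds, with the same proof, for every subgroup $G$ of
$\mathfrak{S}_k$. With rational coefficients, each summand in \eqref{eqn:handle} is the
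invariant part of $\HH_*(\D_x,\partial\D_x;\Q)$, and so has dimension at most one. Thus,
for any permutation group $G$ preserving $V$, the sum of the rational Betti numbers of
$V/G$ is at most the number of $G$-orbits in $\Gamma_d$.

We leave two questions. Lemma~\ref{lem:cone} uses the Weyl chambers of the stabilizers.
What replaces it in positive characteristic for other groups, such as
$\mathfrak{S}_n$ permuting $n$ vectors of a fixed dimension? And how far can the factor
$3^{\omega(d-1)}$ in Theorem~\ref{thm:sharp} be lowered?

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, Hyperbolic polynomials and Vandermonde mappings,
\emph{Funct. Anal. Appl.} 20 (1986), 125--127.

\bibitem{BL} E.~Bao and T.~Lawson, Morse homology and equivariance, arXiv:2409.04694.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic
Geometry}, 2nd ed., Springer, 2006.

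\bibitem{BR1} S.~Basu and C.~Riener, Bounding the equivariant Betti numbers of
symmetric semi-algebraic sets, \emph{Adv. Math.} 305 (2017), 803--855;
arXiv:1312.6582.

\bibitem{BR2} S.~Basu and C.~Riener, On the equivariant Betti numbers of symmetric
definable sets: vanishing, bounds and algorithms, \emph{Selecta Math. (N.S.)} 24
(2018), 3241--3281; arXiv:1610.04946.

\bibitem{BRo} S.~Basu and A.~Rosenblum, Equivariance in approximation by compact sets,
arXiv:2312.16647.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{Brazelton} T.~Brazelton, Equivariant enumerative geometry, arXiv:2210.08622.

\bibitem{FLSSV} J.-C. Faug\`ere, G.~Labahn, M.~Safey El Din, \'E.~Schost and T.~X. Vu,
Computing critical points for invariant algebraic systems, arXiv:2009.00847.

\bibitem{GV} A.~Gabrielov and N.~Vorobjov, Approximation of definable sets by compact
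families, and upper bounds on homotopy and homology, \emph{J. London Math. Soc. (2)} 80
(2009), 35--54.

\bibitem{Givental} A.~B. Givental, Moments of random variables and the equivariant
Morse lemma, \emph{Russian Math. Surveys} 42 (1987), no.~2, 275--276.

\bibitem{Godement} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, 1958.

\bibitem{Kostov} V.~P. Kostov, On the geometric properties of Vandermonde's mapping and
on the problem of moments, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 112 (1989),
203--211.

\bibitem{LLM} S.~Lidz, Z.~Lihn and A.~Melrod, Intersections of real symmetric
hypersurfaces, arXiv:2409.19929.

\bibitem{MilnorMT} J.~Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{Milnor} J.~Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer.
Math. Soc.} 15 (1964), 275--280.

\bibitem{OP} O.~A. Ole{\u\i}nik and I.~G. Petrovski{\u\i}, On the topology of real
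algebraic surfaces, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 13 (1949), 389--402.

\bibitem{Roberts} M.~Roberts, Equivariant Milnor numbers and invariant Morse
approximations, \emph{J. London Math. Soc. (2)} 31 (1985), 487--500.

\bibitem{SW} A.~J. Sommese and C.~W. Wampler, \emph{The Numerical Solution of Systems of
Polynomials Arising in Engineering and Science}, World Scientific, 2005.

\bibitem{Spanier} E.~H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{Thom} R.~Thom, Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles, in
\emph{Differential and Combinatorial Topology}, Princeton University Press, 1965,
255--265.

\bibitem{Wasserman} A.~G. Wasserman, Equivariant differential topology, \emph{Topology}
8 (1969), 127--150.

\end{thebibliography}

\end{document}
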